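\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZK}{\mathcal Z_K}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title[Cochain algebras and non-free torus actions]{Cochain algebras, non-free torus actions and torsion in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine how far the description of the cohomology of the moment-angle complex $\ZK$ given by Baskakov, Buchstaber and Panov~\cite{BBP} extends to quotients $\ZK/H$ by \emph{arbitrary} closed subgroups $H\subseteq T^m$ and to \emph{singular} toric varieties. In both cases the fibres over the orbit space give a finite combinatorial complex. After localisation at a prime~$p$, it computes the cohomology groups of all quotients with $\dim T^m/H=r$ if and only if $r<2p$, and for $r<2p-2$ it also gives the product. It computes the Borel--Moore homology of all $n$-dimensional toric varieties if and only if $n\le2p$. Thus Franz's conjecture on the integral homology of toric varieties is true for $n\le4$ and false for every $n\ge5$. The positive results rest on obstruction theory for the diagram of orbits. The counterexamples come from a diagram of isogenous tori over a $p$-simplex, which we imitate by a rational polyhedral complex whose real and $p$-adic shapes are chosen independently.

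Throughout, $\Bbbk$ is a subring of $\Q$, and a sublattice is \emph{saturated} if the quotient by it has no torsion. A simplicial complex $K$ on $[m]=\{1,\dots,m\}$ is regarded as a poset containing $\varnothing$, and $\ZK=\bigcup_{\sigma\in K}(D^2)^\sigma\times T^{[m]\setminus\sigma}$. Given a closed subgroup $H\subseteq T^m$, let $M\subseteq\Z^m$ be the lattice of characters trivial on $H$, and set $M_\sigma=\{x\in M:x_i=0\text{ for }i\in\sigma\}$. Define a differential graded algebra $R^*(K,H)$ of finite rank by
$$
R^{a,q}(K,H)=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_a\in K}\Lambda^qM_{\sigma_0},
$$
with total degree $a+q$, the simplicial coboundary, and the Alexander--Whitney product combined with the exterior product. Its cohomology is $\bigoplus\lim^a\Lambda^qM_\bullet$. Let $r=\rk M=\dim T^m/H$. Let $A_\sigma$ be the character group of the stabiliser $H\cap T^\sigma$, and let $c$ be the least number such that each $A_\sigma\otimes\Bbbk$, $\sigma\in K$, is generated by $c$ elements.

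If $c=0$, for example if $H$ acts freely, then $\Lambda M_\sigma\otimes\Bbbk$ is a quasi-isomorphic subalgebra of the Koszul algebra $\Lambda M\otimes\Bbbk[v_i:i\in\sigma]$. The polynomial rings $\Bbbk[v_i:i\in\sigma]$ have the face ring $\Bbbk[K]$ as their limit and have no higher limits~\cite{NR}. So in this case $H[R^*(K,H)\otimes\Bbbk]\cong\Tor_{\Sym M\otimes\Bbbk}(\Bbbk[K],\Bbbk)$, which for $H=1$ is the algebra of~\cite{BBP}.

\begin{theorem}\label{t1}
{\rm(a)} Let $b=\min(c+1,\lfloor r/2\rfloor)$. If $b!$ is invertible in $\Bbbk$, there is an isomorphism of graded modules
$$
H^*(\ZK/H;\Bbbk)\cong H\bigl[R^*(K,H)\otimes\Bbbk\bigr].
$$
If $(b+1)!$ is invertible, there is such an isomorphism of algebras. The isomorphisms can be chosen for all subcomplexes of $K$ at once, compatibly with inclusions.

{\rm(b)} If a prime $p\le r/2$ is not invertible in $\Bbbk$, there are $K$ and $H$ with $\dim T^m/H=r$ for which the two graded modules are not isomorphic.
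\end{theorem}

Now let $\Sigma$ be a fan in a lattice $N$ of rank $n$, let $X_\Sigma$ be its complex toric variety, and let $N_\sigma$ be the saturated sublattice spanned by a cone $\sigma$. The first page of the spectral sequence of the orbit filtration in Borel--Moore homology is the \emph{orbit complex}
$$
C_{a,q}(\Sigma)=\bigoplus_{\operatorname{codim}\sigma=a}\Lambda^q(N/N_\sigma),
$$
whose differential is the signed sum of the projections. For the complement of a coordinate subspace arrangement this is, up to regrading, the cellular cochain complex of~\cite{BBP}. Its homology in bidegree $(a,a)$ is the Chow group $\mathit{CH}_a(X_\Sigma)$, see~\cite{FS}.

\begin{theorem}\label{t2}
An isomorphism of graded modules $H^{\BM}_*(X_\Sigma;\Bbbk)\cong H[C(\Sigma)\otimes\Bbbk]$ exists for all fans in a lattice of rank $n$ if and only if every prime $p<n/2$ is invertible in~$\Bbbk$.

Moreover, for every prime $p$ the cycle map $\mathit{CH}_*(X)\to H^{\BM}_{2*}(X;\Z)$ is not split injective for some toric variety of dimension $2p+1$, and is not injective for some toric variety of dimension $2p+3$.
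\end{theorem}

\begin{theorem}\label{t3}
For every prime $p$ there is a projective simplicial toric variety $X_\Sigma$ with $\dim H_*(X_\Sigma;\Fp)<\dim H[C(\Sigma)\otimes\Fp]$.
\end{theorem}

For $H=1$ the integral algebra isomorphism is due to~\cite{BBP} and, independently, to Franz~\cite{Fr06}. The case $c=0$ of Theorem~\ref{t1}(a) is also due to Franz~\cite{Fr06,Fr21}, who showed that for the product one has to invert $2$ even when $H$ acts freely. For the additive statement over $\Q$ see Solomadin~\cite{So}. The isomorphism in Theorem~\ref{t2} was known over $\Q$ (Totaro~\cite{To}) and for smooth varieties over $\Z$ (Franz~\cite{Fr06}). Weber~\cite{We}, working with a Koszul complex, obtained it after inverting the primes $p\le\lceil(n+1)/2\rceil$. Franz~\cite{Fr06} (see also \cite[\S4]{So}) and Weber~\cite{We} conjectured that no primes need be inverted. The last part of Theorem~\ref{t2} gives a negative answer to Totaro's question on the integral cycle map \cite[\S8]{To}; for smooth toric varieties this map is split injective~\cite{Fr06}. We do not know whether the range for the product, or the bound $c+1$, is best possible at odd primes. Our examples of dimension $2p+1$ are not complete, and we do not determine the least dimension of a projective example.

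Several ideas below are borrowed. The use of power maps is that of~\cite{To,We}. Extending a splitting from degree one by multiplicativity goes back to Deligne and Illusie~\cite{DI}; see~\cite{GZ} for a related argument on arrangements of subtori. It is known that the chains of a torus do not split functorially in the lattice, see for instance~\cite{Pe}; the problem here is to detect this on a fan of the least possible dimension. Lemma~\ref{l2} is modelled on Lusztig's resolution~\cite{Lu}, and the proof of Theorem~\ref{t3} uses the wedge construction of~\cite{BBCG}.

For a lattice $L$, let $B(L)=\Z\oplus\bar B(L)$ be the normalised chain complex of the nerve of $L$. Its $q$-simplices are tuples $(a_0,\dots,a_q)$ in $L$ modulo translation. Viewing them as affine simplices gives a natural quasi-isomorphism to the singular chains of the torus $L_\R/L$, so $H_qB(L)=\Lambda^qL$. The cocycle $\iota(a_0,a_1)=a_1-a_0$ has cup powers $\iota^q\colon B_q(L)\to L^{\otimes q}$. Projecting $\iota^q$ to $\Lambda^qL$ and dividing by $q!$ gives a cocycle $\vol_q$, which induces the identity on $H_q$.

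\begin{proof}[Proof of Theorem \ref{t1}(a)]
The projections $(D^2)^\sigma\times T^{[m]\setminus\sigma}\to T^m/T^\sigma$ are equivariant homotopy equivalences, natural in $\sigma$. Hence $\ZK/H\simeq\hocolim_KT^m/HT^\sigma$, cf.~\cite{LS}. The torus $T^m/HT^\sigma$ has fundamental group $L_\sigma=\Hom(M_\sigma,\Z)$. Write $L$, $B$, $\bar B$ for the diagrams $L_\sigma$, $B(L_\sigma)$, $\bar B(L_\sigma)$ tensored with $\Bbbk$. The two algebras in the theorem are $\Ext^*(B,\Bbbk)$ and $\Ext^*(\Lambda L,\Bbbk)$, with products induced by the diagonals. So it suffices to connect $\Lambda L$ and $B$ by quasi-isomorphisms of diagrams which, for the second assertion, commute with the diagonals up to natural homotopy. These restrict to all subcomplexes of $K$. If $b=\lfloor r/2\rfloor$, we construct them over the poset of distinct lattices $M_\sigma$ and pull them back to $K$. Otherwise we work over~$K$. We claim that in both cases
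\begin{equation}\label{van}
\Ext^j(L,G)=0\quad\text{if $j>b$ and $G_\sigma=0$ whenever $\rk L_\sigma\le b$.}
\end{equation}

In the first case $\Ext$ is computed by the complex $\prod_{\sigma_0<\dots<\sigma_j}\Hom(L_{\sigma_0},G_{\sigma_j})$. The rank drops at each step of a chain, so $\rk L_{\sigma_j}\le r-j\le b$ for $j>b$, and the terms vanish.

In the second case $b=c+1$, and we may assume that $G$ is concentrated at one simplex $\sigma$. For a contravariant functor $A_\bullet$ on the faces of $\sigma$, let $C(A_\bullet)$ be the cube complex with $A_\tau$ in degree $|\sigma\setminus\tau|$. Resolving $G$ by diagrams which are constant on the faces of some $\tau\subseteq\sigma$ and zero elsewhere, we get $\Ext^*(L,G)=H[C(M_\bullet)\otimes G_\sigma]$. There is an exact sequence $0\to M_\tau\to M\to\Z^\tau\to A_\tau\to0$, and the cube complexes of the two middle terms have no cohomology in positive degrees. So it is enough to show that $H^jC(A_\bullet)\otimes\Bbbk=0$ for $j\ge c$.

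Here $A_\tau$ is the quotient of $A=A_\sigma$ by the coordinate characters $\chi_i$, $i\in\sigma\setminus\tau$. We prove the vanishing for any module $A$ with $c$ generators over a local subring of $\Q$ and any finite family $\chi_i\in A$, by induction on the size of the family. For the empty family it is clear. Otherwise, replacing $A$ by the submodule generated by the $\chi_i$ does not change the cohomology. Then either $A=0$, or some $\chi_1$ belongs to a minimal generating set. The terms in which $\chi_1$ is factored out form the complex for $A/\chi_1$, shifted by one, and $A/\chi_1$ has $c-1$ generators. The quotient complex is that for $A$ and the remaining $\chi_i$. This proves~\eqref{van}.

Put $e=\max(b,1)$ for the first assertion and $e=b+1$ for the second. The fibre of
$$
v=(\vol_1,\dots,\vol_e)\colon\bar B\to\bigoplus_{q=1}^e\Lambda^qL[q]
$$
has homology $\Lambda^qL$ in the degrees $q>e$. The obstructions to lifting the inclusion of $L[1]$ through $v$ lie in $\Ext^q(L,\Lambda^qL)$, $q>e$, and vanish by~\eqref{van}. We obtain a morphism $f\colon L[1]\to\bar B$ in the derived category of diagrams with $\vol_1f=\operatorname{id}$ and $\vol_qf=0$ for $2\le q\le e$.

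Let $E$ be the simplicial module corresponding to $L[1]$, and let $\tilde E\to E$ be a projective resolution of this diagram. The complex $B$ is the normalisation of the simplicial commutative group algebra $\mathcal A$ of the nerve of $L_\bullet$. Represent $f$ by a map from $\tilde E$ to the augmentation ideal $I\subset\mathcal A$, and extend it to an algebra map $\varphi\colon\Sym\tilde E\to\mathcal A$, where $\Sym$ is applied in each simplicial degree. The map $\Sym\tilde E\to\Sym E$ is a weak equivalence, since $\tilde E\to E$ is a homotopy equivalence at each $\sigma$. The normalisation of $\Sym E$ is the bar construction of the polynomial algebra $\Sym L$, and antisymmetrisation is a natural quasi-isomorphism from $\Lambda L$ to it, preserving products and diagonals. So $\varphi$ induces an algebra endomorphism of $\Lambda L$ which is the identity on $L$, and is therefore a weak equivalence. This proves the first assertion.

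For the second, give $\Sym\tilde E$ the diagonal for which $\tilde E$ is primitive. The algebra maps $\Delta\varphi$ and $(\varphi\otimes\varphi)\Delta$ are homotopic if their restrictions to $\tilde E$ are. The difference of the restrictions takes values in $I\otimes I$ and corresponds to $\bar\Delta f\colon L[1]\to\bar B\otimes\bar B$, where $\bar\Delta$ is the reduced Alexander--Whitney diagonal. It remains to show that $\bar\Delta f=0$ in the derived category.

The homology of the fibre of $v\otimes v$ consists of the diagrams $\Lambda^qL\otimes\Lambda^{q'}L$ in degree $q+q'$ with $\max(q,q')>e$. By~\eqref{van}, every morphism from $L[1]$ to this fibre is zero. So we need only show that $(\vol_q\otimes\vol_{q'})\bar\Delta f=0$ for $1\le q,q'\le e$. This morphism factors through $\iota^sf$, where $s=q+q'$. The diagonal is commutative up to natural homotopy, so in the derived category a permutation of the factors of $L^{\otimes s}$ multiplies $\iota^s$ by its sign. Hence $\iota^s$ is unchanged by the antisymmetrising projector on the first $\min(s,e)$ factors. If $s\le e$, it follows that $\iota^sf$ factors through $\vol_sf=0$. If $s>e$, it factors through an element of $\Ext^{s-1}(L,\Lambda^eL\otimes L^{\otimes(s-e)})$, and this group is zero by~\eqref{van}.
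\end{proof}

Call a regular cell complex $Y$ \emph{labelled} in a lattice $N$ if each cell $Q$ carries a saturated sublattice $W_Q\subseteq N$, increasing with $Q$. For a functor $G$ from lattices to chain complexes, let $C^*(Y;G)$ be the total complex of cellular cochains with coefficients $G(N/W_Q)$. Let $\tilde C^*(Y;G)$ be its augmentation by the empty cell, with $W_\varnothing=0$. For finite $Y$ the filtration by the dimension of cells gives a spectral sequence with second page $H[\tilde C^*(Y;\Lambda)\otimes\Fp]$, converging to $H[\tilde C^*(Y;B)\otimes\Fp]$. We call $Y$ \emph{defective} at $p$ if it does not degenerate at the second page, that is, if the first of these spaces has larger dimension than the second. The row $q=0$ splits off, so we may replace $B$ and $\Lambda$ here by $\bar B$ and $\Lambda^{>0}$.

A fan $\Sigma$ cuts the unit sphere in a complex $Y_\Sigma$ labelled by the $N_\sigma$. Up to a shift, $C(\Sigma)=\tilde C^*(Y_\Sigma;\Lambda)$, and $\tilde C^*(Y_\Sigma;B)$ computes $H^{\BM}_*(X_\Sigma)$. Indeed, embed $\Sigma$ in a complete fan. The orbit space of the compact torus $T$ on the complete variety is a ball with a regular cell $D_\sigma$ for each cone~\cite{Fr10}. The maps from $(T/T_\sigma)\times\overline{D_\sigma}$ to the variety define, by cross product, a filtered quasi-isomorphism to its singular chains modulo those of the complement of $X_\Sigma$. By the universal coefficient theorem, if $Y_\Sigma$ is defective at $p$, then the isomorphism of Theorem~\ref{t2} fails for every $\Bbbk$ in which $p$ is not invertible.

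\begin{proof}[Proof of the `if' part of Theorem \ref{t2}]
Let $n\le2p$. We show that the spectral sequence of $\tilde C^*(Y_\Sigma;B)\otimes\Z/p^k$ degenerates at the second page for every $k$. The orders of the homology groups modulo all $p^k$ determine the homology over $\Z_{(p)}$, so this suffices.

Consider a non-zero differential $d^t\colon E^t_{a,q}\to E^t_{a-t,q+t-1}$ with $t\ge2$; then $q\ge1$. Multiplication by an integer $\ell$ on $N$ acts on the row $q$ as $\ell^q$. Taking for $\ell$ a primitive root modulo $p$, we see that $p-1$ divides $t-1$, so $t\ge p$. The target is non-zero only if $q+t-1\le a-t$. Hence $a\ge2p+q-1$, which forces $a=n$ and $q=1$.

An element of $E^2_{n,1}$ is represented by some $v\in N$ which is divisible by $p^k$ in $N/N_\sigma$ for all $\sigma\ne0$. So the lattice $E=N+\Z v/p^k$ maps compatibly to all these quotients. Choose $u\in B_2(E)$ with $\partial u=(0,v)-p^k(0,v/p^k)$. Put the $1$-simplex $(0,v)$ at the zero cone and the image of $u$, with one and the same suitable sign, at every ray. The contributions of the two rays of a $2$-dimensional cone cancel, so this is a cycle modulo $p^k$. Therefore all differentials vanish on $v$.
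\end{proof}

We turn to the counterexamples. Fix a prime $p$. From now on $N=\Z^{2p}$ has basis $e_1,\dots,e_{2p}$, the dual lattice $M$ has the dual basis $x_1,\dots,x_{2p}$, and $e_0=0$. Let $\varDelta$ be the simplex with vertices $0,\dots,p$, and put $s_j=e_j/p$. For a non-empty face $S$ of $\varDelta$, let $E'_S$ be the lattice generated by the $s_i-s_j$ with $i,j\in S$. Put $E_S=N+E'_S$, and let $V_S\subseteq M$ be the dual of $E_S$. For a sublattice $V\subseteq M$ write $F(V)=\Lambda^pV\otimes\Fp$. The element
$$
\omega=px_1\wedge\dots\wedge px_p\in F(V_\varDelta)
$$
maps to zero in $F(V_S)$ for each facet $S$. Indeed, $V_S$ contains $x_j$ if $S$ omits $j\ge1$, and contains $x_1+\dots+x_p$ if $S$ omits $0$. So $\varDelta\otimes\omega$ is a cycle in $C_p(\varDelta;F(V_\bullet))$.

A complex $Y$ labelled in $N$ is \emph{coloured} if each non-empty cell also carries a non-empty face $S_Q$ of $\varDelta$, increasing with $Q$, such that
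\begin{equation}\label{col}
e_i-e_j\in W_Q+pN\quad\text{for all }i,j\in S_Q.
\end{equation}
This condition says that $W_Q^\perp\subseteq V_{S_Q}$; dually, $E_{S_Q}$ maps to $N/W_Q$. By the acyclic carrier theorem there is an augmentation-preserving chain map $\kappa\colon C_*(Y)\to C_*(\varDelta)$ carried by $Q\mapsto S_Q$, unique up to a carried homotopy. It induces a map $C_*(Y;F(W_\bullet^\perp))\to C_*(\varDelta;F(V_\bullet))$. We call $Y$ \emph{essential} if $\kappa w=\varDelta\otimes\omega$ for some cycle $w$. This does not depend on the choice of~$\kappa$.

\begin{lemma}\label{l1}
Let $Y$ be a finite essential complex of dimension $p$. There is a cochain $\zeta$, assigning to each $p$-cell $Q$ a cycle in $B_p(N/W_Q)$, whose class in $H^p(Y;\Lambda^p(N/W_\bullet)\otimes\Fp)$ is non-zero and whose class in $H[C^*(Y;B)]$ is divisible by~$p$. In particular, $Y$ is defective at~$p$.
\end{lemma}

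\begin{proof}
Cycles of total degree zero in $C^*(\varDelta;B(E_\bullet))$ are chain maps on $C_*(\varDelta)$ which send each face $S$ into $B(E_S)$. Boundaries are the maps admitting a null-homotopy with the same property. Let $\zeta_0$ send the top face to a cycle in $B_p(E'_\varDelta)$ representing $s_1\wedge\dots\wedge s_p$, and all other faces to zero. Put $\zeta=\kappa^*\zeta_0$. Then $\langle w,\zeta\rangle=\langle\omega,s_1\wedge\dots\wedge s_p\rangle=1$, which gives the first property. For the second it is enough to treat $\zeta_0$.

For $k\in\Z$ define a chain map by $\gamma_k(j_0,\dots,j_q)=(ks_{j_0},\dots,ks_{j_q})\in B_q(E'_S)$, where $S=\{j_0,\dots,j_q\}$, and put
$$
\gamma=\sum_{k=0}^p(-1)^{p-k}\binom pk\gamma_k .
$$
The volume of $\gamma_k(S)$ is $k^q/q!$ times a generator of $\Lambda^qE'_S$. The $p$th finite difference of $k^q$ is $0$ for $q<p$ and $p!$ for $q=p$. So $(\gamma-\zeta_0)(S)$ has volume zero for every $S$. We now define $h(S)\in B_{q+1}(E'_S)$ inductively by $\partial h(S)=(\gamma-\zeta_0)(S)-h(\partial S)$. The right-hand side is a cycle. Its volume is zero, because $h(\partial S)$ is a sum of $q$-chains in lattices of rank $q-1$. As $E'_S$ has rank $q$, it is a boundary, so $h(S)$ exists. Thus $\zeta_0$ is homologous to $\gamma$.

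Modulo $p$ we have $\gamma\equiv\gamma_p-\gamma_0$. Both $\gamma_p$ and $\gamma_0$ preserve the augmentation and take values in $B(N)$, which lies in every $B(E_S)$. Since $\varDelta$ is contractible, they are homotopic there. So the class of $\zeta_0$ is divisible by $p$.
\end{proof}

\begin{lemma}\label{l2}
There are $\Fp$-spaces $D(U)$, indexed by the saturated sublattices $U\subseteq M$ of rank at least $p$, with $D(U)=F(U)$ in rank $p$, and maps $D(U)\to\bigoplus D(U')$, the sum over $U'\subset U$ of rank one less, with the following property. Let $V\subseteq M$ be a sublattice such that the torsion of $M/V$ is a $p$-group, and let $\delta(V)$ be the dimension of its image in $M/pM$. Put
$$
P_a(V)=\bigoplus_{U\subseteq V,\ \rk U=p+a}D(U)\quad(a\ge0),\qquad P_{-1}(V)=F(V).
$$
Then $P_*(V)$ is a complex, exact in the degrees $a<\delta(V)-p$, and exact everywhere if $V$ is saturated.
\end{lemma}

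\begin{proof}
We use the following fact. Let $\Xi$ be a spanning family of linear forms on a vector space of dimension $t$, and let $q\ge0$. Form the chain complex $\bigoplus_\sigma\Lambda^q(\sigma^\perp)$, where $\sigma$ runs over the independent subfamilies, including $\varnothing$, and has degree $|\sigma|$. \emph{Its homology is concentrated in degree $t-q$.} To see this we may assume that $\Xi$ is finite. If $\Xi$ is a basis, the complex splits according to monomials into augmented chain complexes of simplices with $t-q$ vertices. Otherwise choose $\xi\in\Xi$ such that the other forms still span; if $\xi=0$, discard it. The terms with $\xi\notin\sigma$ form the complex of $\Xi\setminus\xi$. The quotient is the complex of $\Xi\setminus\xi$ on $\ker\xi$, shifted by one. The fact follows by induction.

We construct $D(V)$ and prove the lemma by induction on $t=\rk V$, the case $t\le p$ being clear. If $V$ is saturated, let $\Xi=\Hom(V,\Z)$, and for the moment omit the undefined term $D(V)$ from $P_*(V)$. If not, choose $\eta\in(V\cap pM)\setminus pV$, and let $\Xi$ consist of the $\xi\in\Hom(V,\Z)$ with $\xi(\eta)\not\equiv0\pmod p$. For $\sigma\subset\Xi$ independent modulo $p$, let $V_\sigma\subseteq V$ be the common kernel. Consider the double complex $\bigoplus_\sigma P_a(V_\sigma)$ with total degree $a+|\sigma|$.

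The row $a=-1$ has homology only at $|\sigma|=t-p$, by the above fact. A row $a\ge0$ splits according to $U$. The forms in $\Xi$ which vanish on $U$ span the dual of $(V/U)\otimes\Fp$; in the non-saturated case this is because $\eta\notin U+pV$. So, by the fact with $q=0$, this row has homology only at $|\sigma|=t-p-a$. Hence the total complex is exact in the degrees $<t-p-1$.

If $V$ is saturated, the columns $\sigma\ne\varnothing$ are exact by induction. So $P_*(V)$ is exact below its top degree $t-p-1$, and we define $D(V)$ as the kernel in that degree. If $V$ is not saturated and $\sigma\ne\varnothing$, then the kernel of $V_\sigma/p\to M/p$ is a proper subspace of the kernel of $V/p\to M/p$, as it misses $\eta$. Hence $\delta(V_\sigma)\ge\delta(V)-|\sigma|+1$. By induction these columns are exact in the total degrees $\le\delta(V)-p$. Since $\delta(V)\le t-1$, the column $P_*(V)$ is exact in the degrees $<\delta(V)-p$.
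\end{proof}

For a saturated $W\subseteq N$, the condition $e_i-e_j\in W+pN$ is an equivalence relation on $\{0,\dots,p\}$. Let $\mathcal B$ be the set of pairs $\beta=(W_\beta,S_\beta)$, where $W_\beta$ is saturated of rank at most $p$ and $S_\beta$ is one of its equivalence classes. Order $\mathcal B$ by inclusion of both entries; then $\rk W_\beta$ increases strictly along chains. We label and colour each simplex of the order complex by its largest element.

\begin{lemma}\label{l3}
The order complex of some finite subposet $\mathcal B_0\subset\mathcal B$ is essential.
\end{lemma}

\begin{proof}
Let $P$ denote the part of the complex $P_*$ in degrees $a\ge0$. The map $\kappa$ induces a map of double complexes
$$
C_*(\mathcal B;P(W_\bullet^\perp))\to C_*(\varDelta;P(V_\bullet)).
$$
In the source, $D(U)$ is tensored with the chains of the poset $\{\beta:W_\beta\subseteq U^\perp\}$. This poset has one component for each equivalence class of $U^\perp$, and each component has a largest element. In the target, $D(U)$ is tensored with the chains of $\{S:U\subseteq V_S\}$, which is the disjoint union of the simplices on the same classes. So the map is a quasi-isomorphism of total complexes.

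We have $\delta(V_S)=2p-\dim S$. By Lemma~\ref{l2}, $P_*(V_S)$ is exact in the degrees $a<p-\dim S$. We can therefore lift $\varDelta\otimes\omega$ to $C_p(\varDelta;P_0)$, lift the boundary of the result to $C_{p-1}(\varDelta;P_1)$, and so on, obtaining a cycle of total degree $p$ in the target. Choose a cycle in the source which maps to its homology class, and apply the augmentation $P_0\to F$. This gives a cycle $w\in C_p(\mathcal B;F(W_\bullet^\perp))$ such that $\kappa w$ is homologous, hence equal, to $\varDelta\otimes\omega$. It involves only finitely many elements of~$\mathcal B$.
\end{proof}

\begin{lemma}\label{l4}
There is a finite essential polyhedral complex $Y^*$ of dimension $p$ in $N_\R$, with vertices in $N$, in which $W_Q$ is the lattice of integer vectors parallel to~$Q$.
\end{lemma}

\begin{proof}
We first build an abstract complex $Y=\bigcup_{\beta\in\mathcal B_0}Y_\beta$ whose vertices have colours in $\{0,\dots,p\}$; the set $S_Q$ consists of the colours of the vertices of $Q$. Take the elements $\beta$ in an order compatible with that of $\mathcal B_0$. Start with the \emph{layer} $Z=\bigcup_{\alpha<\beta}Y_\alpha$, and put $i=\min S_\beta$. For each $j\in S_\beta\setminus\{i\}$ in turn, attach a cylinder $Z\times[0,1]$ along $Z\times0$. Colour $Z\times1$ like $Z$, but with $j$ replaced by $i$, and take it as the new layer. Finally attach a cone over the last layer, with apex of colour $i$. Let $Y_\beta$ be the union of these layers, cylinders and cone. It is contractible, its colours lie in $S_\beta$, and its layers have dimension less than $\rk W_\beta\le p$.

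We map $Y$ to $N_\R$ step by step. The cylinder which removes the colour $j$ is mapped by
$$
(z,t)\mapsto z+t\,(x_j(z)+h)\,g,
$$
where $z$ also denotes the image of a point of $Z$. A cone is mapped linearly along its generators, with the apex sent to a point $o$. Here $g,o\in N_\Q$ and $h\in\Q$ are new parameters at each step. The vertices of a cell $Q$ span an affine subspace of dimension at most $\dim Q$. If equality holds, we call $Q$ non-degenerate and let $W_Q$ be the lattice of integer vectors parallel to this subspace.

\emph{The $p$-adic choice.} For a cylinder in $Y_\beta$, choose $g\in W_\beta$ congruent to $e_i-e_j$ modulo $p$ and parallel to no cell of $Z$. This is possible because $\dim Z<\rk W_\beta$. Choose $h$ so that $x_j+h$ vanishes at no vertex of $Z$. For the cone, choose $o\in W_\beta\otimes\Q$ outside the affine spans of the cells of the last layer. Then all cells are non-degenerate, and $Y_\beta$ is mapped into $W_\beta\otimes\R$. Condition~\eqref{col} holds by induction. Indeed, the linear part of the map from $Z\times0$ to $Z\times1$ is integral, fixes $e_l$ for $l\ne j$, and sends $e_j$ to $e_i$ modulo $p$. The lattice of $Q\times[0,1]$ contains $W_Q$ and $g$. The cells of the cone have only one colour.

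The span of a non-degenerate cell depends continuously on the parameters in the $p$-adic topology. So there is a number $k$ such that, if every parameter is changed by an element with coordinates in $p^k\Z_{(p)}$, all cells remain non-degenerate, \eqref{col} still holds, and
\begin{equation}\label{app}
W_Q\subseteq W_\beta+p^2N\quad\text{for all cells $Q$ of $Y_\beta$.}
\end{equation}

\emph{The real choice.} The admissible values of each parameter are dense in the real topology. We choose them again, one after another, so that:
\begin{itemize}
\item[(i)] each cell is mapped homeomorphically onto a convex polytope, and each vertex of colour $j$ is very close to $e_j$;
\item[(ii)] only finitely many points have more than one preimage, and all their preimages are interior points of $p$-cells.
\end{itemize}
For (i), take $g$ close to $e_i-e_j$ and $o$ close to $e_i$. Take $h$ small, but larger than the current error in the positions of the vertices, so that $x_j+h>0$ on $Z$. The error grows by a bounded factor at each of finitely many steps, so it can be kept as small as we wish.

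For (ii), note that each layer $Z$ is embedded, by induction, since $\dim Z<p$. Consider the affine spans of $Q\cup Q'$, where $Q$ is a cell of $Z$ and $Q'$ is any cell already constructed. Choose $g$ parallel to none of the spans that are proper subspaces, and choose $o$ on none of them and off the old cells. A span is the whole of $\R^{2p}$ only if $\dim Q=p-1$, $\dim Q'=p$, and the affine spans of $Q$ and $Q'$ are skew. So new points do not coincide with each other. A new point over $z\in Z$ can coincide with an old point $z'$ only if $z$ and $z'$ are interior to such cells $Q$ and $Q'$. For each such pair there is at most one transversal which is parallel to $g$, or which passes through $o$. Avoiding finitely many values of $h$, we keep these coincidences off $Z\times1$. This gives~(ii). The multiple points are isolated intersections of rational polytopes, so they are rational.

\emph{Subdivision.} Put $x_0=1-x_1-\dots-x_p$, so that $x_j(e_l)=\delta_{jl}$ for $0\le j,l\le p$. Add small rational constants to $x_0,\dots,x_p$ to obtain functions $y_0,\dots,y_p$ which take pairwise distinct values at each multiple point. By~(i), the map $(y_j)_{j\in S_Q}$ sends a cell $Q$ onto a polytope in $\R^{S_Q}/\R(1,\dots,1)$ which is close to the standard simplex, and so has $0$ in its interior. Hence $Q$ has a rational relative interior point $z_Q$ at which all $y_j$, $j\in S_Q$, are equal. Their common value is close to $1/|S_Q|$, and the other $y_l(z_Q)$ are close to $0$.

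For a small rational $\theta>0$, subdivide $Y$ into the cells
$$
\theta Q+(1-\theta)\conv(z_{Q_0},\dots,z_{Q_l}),\qquad Q\subseteq Q_0\subsetneq\dots\subsetneq Q_l .
$$
This is the usual subdivision of each polytope into a shrunken copy of itself and frusta over its facets, continued inductively; the displayed cell is a product of $Q$ and a simplex. Give the vertex $\theta u+(1-\theta)z_{Q_0}$ the colour of $u$. The displayed cell has the set of colours $S_Q$, and its lattice lies between $W_Q$ and $W_{Q_l}$. So \eqref{col} and \eqref{app} are preserved.

If $S_Q$ contains two colours $j,j'$, this cell is within $O(\theta)$ of the hyperplane $y_j=y_{j'}$, and so contains no multiple point when $\theta$ is small. If $S_Q=\{j\}$, then $y_j=\max_ly_l$ on the cell. Therefore all cells through a given multiple point have one and the same colour. Subdivide stellarly at all preimages of the multiple points, giving each new vertex this colour. Conditions \eqref{col} and \eqref{app} still hold. The images of two cells now intersect in a convex union of common faces, that is, in a single common face. So the image of $Y$ is a coloured polyhedral complex $Y^*$. A dilation makes its vertices integral and does not change the $W_Q$.

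\emph{The cycle.} As the $Y_\beta$ are contractible, there is an augmentation-preserving chain map $\psi\colon C_*(\mathcal B_0)\to C_*(Y^*)$ which sends each simplex with largest element $\beta$ into the image of $Y_\beta$. Let $Q$ be a cell of this image. By~\eqref{app}, each element of $W_\beta^\perp$ is congruent modulo $p^2M$ to an element of $W_Q^\perp$. This defines compatible inclusions $F(W_\beta^\perp)\subseteq F(W_Q^\perp)$ inside $F(M)$. They commute with the maps to $F(V_{S_Q})$, because $p^2M\subseteq pV_{S_Q}$. So the cycle $w$ of Lemma~\ref{l3} gives a cycle $\psi w$ on $Y^*$. The map $\kappa\psi$ is carried by $\beta\mapsto S_\beta$, and hence $\kappa\psi w=\varDelta\otimes\omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t2}]
Let $\Sigma$ be the fan of cones over $Y^*\times\{1\}$ in $N\oplus\Z$, and let $X=X_\Sigma$, so that $\dim X=2p+1$. For the cone $\sigma$ over a cell $Q$, the quotient of $N\oplus\Z$ by the saturated span of $\sigma$ is $N/W_Q$. Thus $C^*(Y_\Sigma;B)=C^*(Y^*;B)$, and $\mathit{CH}_p(X)=H^p(Y^*;\Lambda^p(N/W_\bullet))$. By Lemma~\ref{l1} there is a class $\zeta\in\mathit{CH}_p(X)$ which is not divisible by $p$, while its image in $H^{\BM}_{2p}(X;\Z)$ has the form $p\varepsilon$. So the cycle map is not split injective, and $Y_\Sigma$ is defective at $p$. The varieties $X\times\mathbb C^l$ give the `only if' part for all $n>2p$.

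Let $X'=\mathbb C^2/\mu_p$, where $\mu_p$ acts by scalars, and let $\zeta'$ generate $\mathit{CH}_1(X')\cong\Z/p$. The orbit complex of a product is the tensor product of the orbit complexes, so $\mathit{CH}_*(X\times X')=\mathit{CH}_*(X)\otimes\mathit{CH}_*(X')$. Hence $\zeta\times\zeta'\ne0$. Its homology class is $\varepsilon\times p[\zeta']=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Replacing $K$ by its cone and $H$ by $H\times1$ raises $r$ by one and changes neither side. So we may assume that $r=2p$. To each face $\Gamma$ of the cube $[0,1]^{\mathcal B_0}$ we assign a lattice $W_\Gamma$. Suppose that the coordinates constant on $\Gamma$ all vanish there and are indexed by a chain in $\mathcal B_0$. Then $W_\Gamma$ is the label of this chain, or $0$ if the chain is empty. Otherwise $W_\Gamma=N$. Let $\mathcal P$ be the poset of non-empty faces, ordered by reverse inclusion. For a functor $G$ with $G(0)=0$, the homotopy colimit of $G(N/W_\Gamma)$ over $\mathcal P$ is computed by the cellular chains of the cube with these coefficients. Up to a shift, this complex is $\tilde C^*(\mathcal B_0;G)$.

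Choose a finite set of generators of each $W_\Gamma$. The vertices of $K$ are the pairs $(\Gamma,\lambda)$, where $\lambda$ is one of the generators of $W_\Gamma$. A set of vertices is a simplex if the corresponding faces have a common point. The vectors $\lambda$ define an epimorphism $\Z^m\to N$; let $H$ be the kernel of the associated map of tori. Then $\dim T^m/H=2p$, and $L_\sigma$ is the quotient of $N$ by the saturated span of the vectors in $\sigma$.

Define $\phi\colon\mathcal P\to K$ by $\phi(\Gamma)=\{(\Gamma',\lambda):\Gamma'\supseteq\Gamma\}$. Then $L_{\phi(\Gamma)}=N/W_\Gamma$. For each $\sigma\in K$ the poset $\{\Gamma:\phi(\Gamma)\supseteq\sigma\}$ has a least element, namely the intersection of the faces occurring in $\sigma$. So $\phi$ is homotopy cofinal, and up to a shift
\begin{equation}\label{hoc}
\hocolim_KG(L_\bullet)\simeq\tilde C^*(\mathcal B_0;G).
\end{equation}
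Apply this to $G=\bar B$ and $G=\Lambda^{>0}$. By Lemmas \ref{l1} and~\ref{l3} we get
$$
\dim H^*(\ZK/H;\Fp)<\dim H[R^*(K,H)\otimes\Fp].
$$
The universal coefficient theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first find a defective simplicial fan. Take the complex $K$ and the vectors $\lambda_1,\dots,\lambda_m$ from the preceding proof. Let $\Diamond$ be the boundary of the cross-polytope with vertices $i,\bar\imath$, where $i\in[m]$. Put $\lambda_{\bar\imath}=0$, and label each simplex by the saturated span of its vectors. The simplices $\sigma\cup\overline{[m]\setminus\tau}$ with $\sigma\subseteq\tau\in K$ form the complement of a subcomplex $K'\subset\Diamond$. They correspond to the cells of the cubical subdivision of the cone over $K$. So the kernel of $\tilde C^*(\Diamond;G)\to\tilde C^*(K';G)$ computes $\hocolim_KG(L_\bullet)$, up to a shift. In the same way $\tilde C^*(\Diamond;G)$ computes the homotopy colimit over the full simplex, which is $G(0)=0$. By~\eqref{hoc}, $K'$ is defective at~$p$.

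Let $J$ be the vertex set of $K'$, and let $u_v$, $v\in J$, be the standard basis of $\Z^J$. For each simplex of $K'$ take the cone in $N\oplus\Z^J$ on the vectors $(\lambda_v,p^tu_v)$. These vectors are linearly independent, so we obtain a simplicial fan $\Sigma_0$. The span of the cone $\sigma$ contains $0\oplus\ker(\lambda|_{\Z^\sigma})$, and also the vector $(\lambda(x),p^tx)$ for each $x\in\Q^\sigma$. For large $t$ its saturated lattice is therefore congruent modulo $p$ to $W_\sigma\oplus\ker(\lambda|_{\Z^\sigma})$. Hence the projection to $N$ induces a map from the spectral sequence of $\Sigma_0$ modulo $p$ to that of $K'$, and on the first page this is a split epimorphism of complexes. It is then onto on the second page, so $\Sigma_0$ is defective too.

The fan $\Sigma_0$ lies in a projective simplicial fan which is combinatorially the boundary of a simplex. Subdivide stellarly all cones not in $\Sigma_0$, in order of decreasing dimension. This gives a projective simplicial fan $\Sigma_1$ in which every cone with all rays in $\Sigma_0$ belongs to $\Sigma_0$. Let $\rho$ run over the generators of the rays of $\Sigma_0$, and let $q_1,\dots,q_l$ generate the other rays. Then $\Sigma_1$ is the normal fan of a simple polytope given by inequalities $\langle x,\rho\rangle\ge-a_\rho$ and $\langle x,pq_j\rangle\ge-b_j$. Introduce new variables $y_{ji}$, where $1\le j\le l$ and $1\le i\le k$, and let $\Sigma$ be the normal fan of the simple polytope
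$$
\langle x,\rho\rangle\ge-a_\rho,\qquad y_{ji}\ge0,\qquad y_{j1}+\dots+y_{jk}\le\langle x,pq_j\rangle+b_j .
$$
In $\Sigma$ the ray $q_j$ is replaced by a block of $k+1$ rays $f_{j1},\dots,f_{jk}$, $pq_j-\sum_if_{ji}$, where the $f_{ji}$ are the new basis vectors. The cones which contain no full block form a subfan $\Sigma'$. Its variety is a bundle with fibre $X_{\Sigma_0}$ over $\Pi=(\mathbb CP^k)^l$. Because of the factor $p$, the complex $C(\Sigma')\otimes\Fp$ is the same as for the product $X_{\Sigma_0}\times\Pi$.

For a fan in a lattice of rank $n$, let $h^i$ and $\hat h^i$ be the dimensions in degree $2n-i$ of the Borel--Moore homology and of the homology of the orbit complex, both modulo $p$. Always $h^i\le\hat h^i$, and for $\Sigma_0$ the inequality is strict for some $i=i_0$. The bundle is trivial over the affine cells of $\Pi$. Writing $\beta_j$ for the Betti numbers of $\Pi$, we get
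$$
h^{i_0}(\Sigma')\le\sum_j\beta_j\,h^{i_0-j}(\Sigma_0)<\sum_j\beta_j\,\hat h^{i_0-j}(\Sigma_0)=\hat h^{i_0}(\Sigma').
$$
All cones of $\Sigma\setminus\Sigma'$ have dimension greater than $k$. For $k>i_0$ they affect neither $h^{i_0}$ nor $\hat h^{i_0}$. Thus $h^{i_0}(\Sigma)<\hat h^{i_0}(\Sigma)$, and $X_\Sigma$ is the required variety.
\end{proof}

\end{document}
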